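\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Pk}{\operatorname{Pk}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\bu}{{\bullet}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\begin{document}

\title[Positivity for lifts of Schur's Q-functions]{The limits of positivity for lifts of Schur's Q-functions to the peak algebra}
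\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasisymmetric Schur functions have no analogue for Schur's Q-functions. If an integral basis of the Stembridge algebra refines Schur's Q-functions and is positive in peak functions, then its dual basis cannot obey both a left and a right Pieri rule, still less a Littlewood--Richardson rule. Two relaxations of the problem do have solutions. We construct such a refinement with a right Pieri rule, and an integral basis that contains Schur's Q-functions and has positive product and coproduct.
\end{abstract}

\maketitle

\section{Introduction}

The dual Hopf algebras QSym of quasisymmetric functions and NSym of noncommutative symmetric functions \cite{Ge,GKL,MR} carry many bases modeled on Schur functions. The quasisymmetric Schur functions of Haglund, Luoto, Mason and van Willigenburg \cite{HLMW} stand out for three properties. First, they form a $\bZ$-basis that \emph{refines} the Schur functions: the basis splits into disjoint groups, each summing to one Schur function. Second, they are positive in fundamental functions. Third, the dual basis of NSym has nonnegative structure constants. This is the noncommutative Littlewood--Richardson rule of Bessenrodt, Luoto and van Willigenburg \cite{BLW}, and it includes Pieri rules on both sides (see also \cite{Tew}).

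For Schur's Q-functions, QSym is replaced by the Stembridge algebra $\mB$ of peak functions \cite{Ste}, and NSym by the peak algebra $\mP$ \cite{BHT,Sch}. Jing and Li \cite{JL} lifted Schur's Q-functions to $\mP$ by creation operators and found a basis with a right Pieri rule. Their dual basis expresses each Q-function as a sum with signs. They conjectured that it is positive in peak functions. Kantarc{\i} O\u{g}uz \cite{Og} proved this, and also showed that its products are not positive. Searles \cite{Sea} then constructed the peak Young quasisymmetric Schur functions, which contain the Q-functions instead of refining them. The two bases are compared in \cite{CNO,SS}. Neither has a positive coproduct (Example \ref{known}), and it has remained unclear whether some better basis has all three properties above.

Our main result is that no such basis exists (Theorem \ref{main}). The dual of a peak positive refinement of Schur's Q-functions cannot have positive multiplication from both sides, even by the single generator of degree one. We assume no tableau model or triangularity for the basis. The proof shows that associativity and positivity force an identity of degree nine which is false in the free algebra $\mP$.

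We also show that the obstruction disappears under either of two natural relaxations. If multiplication is required to be positive on the right only, there is an explicit peak positive refinement, whose dual obeys a tableau rule for right multiplication by every peak class (Theorem \ref{right}). This removes the signs from the refinement of Jing and Li while keeping peak positivity and a right Pieri rule. If instead the basis is only required to contain the Q-functions, then peak positivity, a positive product and a positive coproduct can all be had together over $\bZ$ (Theorem \ref{hopf}).

In \S2 we recall the two Hopf algebras and formulate the problem. The one-sided refinement is built in \S3, and the main theorem is proved in \S4. In \S5 we construct the positive basis containing the Q-functions.

\section{Background}

\subsection{Notation and definitions}
A \emph{peak set} in $[n]$ is a subset of $[2,n-1]$ with no two consecutive elements. For a word $w=w_1\cdots w_n$ of positive integers put
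\[\Pk(w)=\{i\,:\,w_{i-1}\geq w_i<w_{i+1}\}.\]
We record a standard shifted tableau by the word whose $i$th letter is the row containing $i$. The resulting \emph{tableau words} are the words in which the content of every prefix is a strict partition. The content of a tableau word $t$ is its shape $\sh(t)$.

Let $Q_\la$ and $P_\la$ be Schur's Q- and P-functions, indexed by strict partitions, and let $q_n=Q_{(n)}$. The $Q_\la$ form a $\bZ$-basis of $\Om=\bZ[q_1,q_2,\dots]$, dual to the $P_\la$ \cite[III.8]{Mac}. Their product and coproduct have nonnegative coefficients \cite{Ste0}. If $\ep_j$ denotes the $j$th unit vector, then
\begin{equation}\label{pieri}
P_\la P_1=\sum_{j\,:\,\la+\ep_j\text{ strict}}P_{\la+\ep_j}.
\end{equation}

\subsection{The peak algebra and its Hopf dual}
We work over $\bZ$. The Hopf ring $\mB\subset\mathrm{QSym}$ has as a basis the peak functions
\begin{equation}\label{K}
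K^n_I=2^{|I|+1}\sum_{D\subseteq[n-1],\ I\subseteq D\triangle(D+1)}F_D,
\end{equation}
where $I$ is a peak set in $[n]$ and the $F_D$ are the fundamental functions of degree $n$. In degree $0$ we put $K^0_\emptyset=1$. Products of peak functions are nonnegative combinations of peak functions, and $Q_\la=\sum_{\sh(t)=\la}K^{|\la|}_{\Pk(t)}$ \cite{Ste}.

The graded dual of $\mB$ is the peak algebra $\mP$, with the dual basis of \emph{peak classes} $\Pi^n_I$. We write $\Pi^7_{246}$ for $\Pi^7_{\{2,4,6\}}$, and so on. The coproduct of peak functions \cite{BMSW} amounts to the rule
\begin{equation}\label{prod}
\Pi^m_I\,\Pi^n_J=\sum_H\Pi^{m+n}_H,
\end{equation}
summed over the peak sets $H$ with $H\cap[2,m-1]=I$ and $(H-m)\cap[2,n-1]=J$. In particular $U:=\Pi^1_\emptyset$ satisfies $U^n=\sum_I\Pi^n_I$. The forgetful map $\pi$ is the ring homomorphism adjoint to $\Om\subset\mB$, so that
\begin{equation}\label{pi}
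\pi(\Pi^n_I)=\sum_{\Pk(t)=I}P_{\sh(t)},
\end{equation}
summed over tableau words of length $n$.

Over a field of characteristic zero, $\mP$ is known to be free on generators of odd degree \cite{Sch}. We need the following integral form.

\begin{lem}\label{free}
The ring $\mP$ is freely generated by the elements $D_k=\Pi^k_{\{2,4,\dots,k-1\}}$, $k$ odd.
\end{lem}
\begin{proof}
A composition $\alpha$ of $n$ with odd parts cuts $[n]$ into blocks. Let $Z(\alpha)$ consist of the second, fourth, \dots\ elements of all blocks. Then $Z$ is a bijection onto the peak sets in $[n]$. By \eqref{prod}, $D_\alpha:=D_{\alpha_1}D_{\alpha_2}\cdots$ equals $\sum_{H\supseteq Z(\alpha)}\Pi^n_H$. Hence the $D_\alpha$ form a $\bZ$-basis.
\end{proof}

\begin{defn}
A homogeneous $\bZ$-basis of $\mB$ is a \emph{refinement} if each of its elements is assigned a strict partition, its \emph{shape}, so that $Q_\la$ is the sum of the elements of shape $\la$. Equivalently, $\pi$ sends each element of the dual basis $\fB$ to a single $P_\la$.

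The basis is \emph{peak positive} if its elements are nonnegative combinations of peak functions. Equivalently, every peak class is a nonnegative combination of $\fB$.

We say that $\fB$ has the \emph{right} (resp.\ \emph{left}) \emph{Pieri property} if $xU$ (resp.\ $Ux$) is a nonnegative combination of $\fB$ for every $x\in\fB$.
\end{defn}

A basis of $\mB$ with positive coproduct has a dual with both Pieri properties.

\begin{exam}\label{known}
The bases of Jing--Li and of Searles both contain $K^4_2$, $K^4_2+K^4_3$ and $K^5_{24}$. The coproduct of $K^5_{24}$ has the component $K^1_\emptyset\otimes K^4_3$. So neither dual basis has the left Pieri property.
\end{exam}

\section{A refinement with a right Pieri rule}

We first select one tableau word for each peak set. Call a tableau word \emph{sorted} if it is weakly increasing. There is exactly one sorted word of each shape.

\begin{defn}
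The \emph{good} words are generated from the word $1$ by the following rules, and the empty word is also good. Let $w$ be good, of length $n\geq1$, with last letter $r$.

(0) The word $w^0$ is good, where $w^0=wr$ if $wr$ is a sorted tableau word, and $w^0=w1$ otherwise.

(1) If $n\geq2$ and $w_{n-1}\geq w_n$, the word $w^1$ obtained by appending $r+1$ is good.
\end{defn}

\begin{lem}\label{good}
Good words are tableau words, and all sorted words are good. The map $\Pk$ is a bijection from the good words of length $n$ to the peak sets in $[n]$.
\end{lem}
\begin{proof}
For the first claim only rule (1) needs checking. If $r=1$, the first row of $\sh(w)$ exceeds the second by at least two. If $r>1$, then $w$ was produced by rule (0), so it is sorted and its last row has at least two boxes. In both cases $w^1$ is a tableau word. A sorted word of length at least two arises from its longest proper prefix by one of the two rules, so it is good by induction.

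We have $\Pk(w^0)=\Pk(w)$ and $\Pk(w^1)=\Pk(w)\cup\{n\}$. Rule (1) applies exactly when $n\geq2$ and $n-1\notin\Pk(w)$. This is the recursion that generates the peak sets.
\end{proof}

To every tableau word $t$ we attach a good word $\kappa(t)$ of the same shape. Put $\kappa(\emptyset)=\emptyset$. Let $\kappa(tj)=\kappa(t)j$ if this word is good, and otherwise let $\kappa(tj)$ be the sorted word of shape $\sh(tj)$. Then $\kappa$ fixes the good words, and $\kappa(tu)=\kappa(\kappa(t)u)$.

Order the peak sets in $[n]$ totally by setting $I\prec J$ when $\min(I\triangle J)\in I$.

\begin{lem}\label{tri}
If $t\neq\kappa(t)$, then $\Pk(t)\prec\Pk(\kappa(t))$.
\end{lem}
\begin{proof}
We first show that $\Pk(t)\prec\Pk(s)$ when $s$ is sorted and $t\neq s$ has the same shape. Let $i+1$ be the first position where they differ. Then $s_{i+1}$ is the first row not completed by the common prefix, so $s_{i+1}<t_{i+1}\leq t_i+1$. This forces $s_{i+1}=s_i$ and $t_{i+1}=t_i+1$, and then $t_{i-1}=t_i$ because $t$ is a tableau word. So $i$ is a peak of $t$ but not of $s$, and the earlier peaks agree.

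Now write $t=t'j$ and use induction. Appending a letter preserves a strict inequality between peak sets. Thus $\Pk(t)\preceq\Pk(\kappa(t')j)\preceq\Pk(\kappa(t))$, and equality throughout requires $t'=\kappa(t')$ and $t=\kappa(t)$.
\end{proof}

\begin{theorem}\label{right}
The functions
\[S_w=\sum_{\kappa(t)=w}K^{|w|}_{\Pk(t)},\qquad w\text{ good},\]
form a peak positive refinement, unitriangular with respect to the peak functions. The dual basis satisfies $\pi(B_w)=P_{\sh(w)}$ and
\begin{equation}\label{rp}
B_w\,\Pi^m_I=\sum_u B_{\kappa(wu)},
\end{equation}
where $u$ runs over the words of length $m$ such that $\Pk(u)=I$ and $wu$ is a tableau word.
\end{theorem}
\begin{proof}
By Lemmas \ref{good} and \ref{tri}, the $S_w$ form a unitriangular basis. It is a refinement because $\kappa$ preserves shapes.

Let $M$ be the free abelian group on the good words, and put $w\cdot\Pi^m_I=\sum_u\kappa(wu)$ with $u$ as in \eqref{rp}. By \eqref{prod} and $\kappa(tu)=\kappa(\kappa(t)u)$, this makes $M$ a right $\mP$-module. The module map $x\mapsto\emptyset\cdot x$ sends $\Pi^n_I$ to $\sum_{\Pk(t)=I}\kappa(t)$. By duality $\Pi^n_I=\sum_{\Pk(t)=I}B_{\kappa(t)}$, so the map is the isomorphism $B_w\mapsto w$. This gives \eqref{rp}.
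\end{proof}

Taking $I=\emptyset$ in \eqref{rp} gives a right Pieri rule for the lift $2\Pi^m_\emptyset$ of $q_m$.

\begin{exam}
In degree five, $S_{11111}=K_\emptyset=Q_5$. The functions $S_{11112}=K_3+K_4$ and $S_{11211}=K_2$ sum to $Q_{41}$. The functions $S_{11122}=K_3$ and $S_{11212}=K_{24}$ sum to $Q_{32}$.
\end{exam}

\section{The obstruction to a two-sided Pieri rule}

Throughout this section we suppose that $\fB$ is dual to a peak positive refinement and has both Pieri properties. We shall reach a contradiction.

\subsection{Local rules}
Write $w\leq w'$ if $w'-w$ is a nonnegative combination of $\fB$. An element $w\geq0$ is a sum of elements of $\fB$, and the number of its terms of shape $\nu$ is the coefficient of $P_\nu$ in $\pi(w)$. By peak positivity, a product of peak classes can only increase when a factor $\Pi^k_I$ is replaced by $U^k$.

Put $b=\Pi^3_2$ and $c=\Pi^5_{24}$. By Lemma \ref{free}, $U,b,c$ belong to a set of free generators of $\mP$. Formulas \eqref{prod} and \eqref{pi} give the following table.
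\begin{equation}\label{table}
\begin{array}{l|l}
w&\pi(w)\\ \hline
b&P_{21}\\
c&P_{32}\\
b^2=\Pi^6_{25}&P_{42}\\
\Pi^7_{246}&P_{43}+P_{421}\\
bUb=\Pi^7_{26}+\Pi^7_{246}&P_{52}+P_{43}+P_{421}\\
cb=\Pi^8_{247},\quad bc=\Pi^8_{257}&P_{53}+P_{521}+P_{431}\\
cUb=\Pi^9_{248}+\Pi^9_{2468}&P_{63}+P_{621}+P_{54}+3P_{531}+P_{432}
\end{array}
\end{equation}
In particular $b$, $c$ and $b^2$ lie in $\fB$.

Let $x\in\fB$ have shape $\la$. By \eqref{pieri},
\[xU=\sum_jR_jx,\qquad Ux=\sum_jL_jx,\]
where $j$ runs over the indices with $\la+\ep_j$ strict, and $R_jx,L_jx\in\fB$ have shape $\la+\ep_j$. We abbreviate
\[\bu x=L_1x,\qquad x\bu=R_1x.\]
The next lemma plays the part of the local rules in Fomin's growth diagrams. Its first part shows that $\bu x\bu$ is unambiguous.

\begin{lem}\label{loc}
Let $x\in\fB$ have shape $\la$, and let $\la+\ep_j$ be strict.

(a) If $\la+2\ep_j$ is strict, then $R_jL_jx=L_jR_jx$.

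(b) If $\la_j=\la_{j+1}+1$, then $R_{j+1}L_jx=L_{j+1}R_jx$.

(c) If $i\neq j$ and $\la+\ep_i$ is strict, then $R_jL_ix+R_iL_jx=L_iR_jx+L_jR_ix$.

(d) If $j\geq2$ and $\bu(R_jx)\neq(L_jx)\bu$, then $R_j(\bu x)=\bu(R_jx)$ and $L_j(x\bu)=(L_jx)\bu$.
\end{lem}
\begin{proof}
For (a)--(c), compare the terms of a given shape in $(Ux)U=U(xU)$. Part (d) is (c) with $i=1$, read as an equality of two-element multisets.
\end{proof}

If $x$ has shape $(k,1)$, then (a) and (b) give, whenever the shapes involved are strict,
\begin{equation}\label{hook}
R_jL_2x=L_jR_2x\qquad(j=2,3).
\end{equation}

\begin{lem}\label{sep}
(a) An element of $\mP$ that commutes with $U$ is a polynomial in $U$.

(b) If $x\in\fB$ has one of the shapes $32$, $321$, $431$, $42$, $52$, $53$, $521$, then $Ux\notin\mP U$.
\end{lem}
\begin{proof}
Part (a) holds because $U$ is a free generator. For the same reason $Ux\in\mP U$ implies $x\in\mP U$, so that $P_\la=P_1f$ with $f$ a combination of P-functions. If $P_\mu$ is the lexicographically largest term of $f$, then $\la=\mu+\ep_1$. This excludes the first three shapes. For the other four, $f$ is a combination of $P_{32}$; of $P_{42},P_{321}$; of $P_{43},P_{421}$; or of $P_{421}$, respectively. But
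\begin{gather*}
P_1P_{32}=P_{42}+P_{321},\qquad P_1P_{42}=P_{52}+P_{43}+P_{421},\qquad P_1P_{321}=P_{421},\\
P_1P_{43}=P_{53}+P_{431},\qquad P_1P_{421}=P_{521}+P_{431},
\end{gather*}
and no such combination gives $P_\la$.
\end{proof}

\subsection{Degrees at most seven}
Let $s_k=L_1^k(1)=R_1^k(1)$, an element of shape $(k)$. We claim that for $k\geq2$,
\begin{equation}\label{rows}
R_2s_k=\bu^{k-2}b,\qquad L_2s_k=b\bu^{k-2},\qquad \bu^{k-1}b\neq b\bu^{k-1}.
\end{equation}
The two equalities hold for $k=2$, since $s_2=U^2$ and $b\leq U^3$. Suppose they hold for $k$. If $\bu^{k-1}b=b\bu^{k-1}$, then Lemma \ref{loc}(c) gives $R_2s_{k+1}=L_2s_{k+1}$, so $s_{k+1}$ commutes with $U$. This is impossible, as $P_{k+1}$ is not a scalar multiple of $P_1^{k+1}$. Lemma \ref{loc}(d) now gives the equalities for $k+1$.

\begin{lem}\label{six}
We have $R_3c=L_3c=:g$, with $\bu c\neq c\bu$ and $\bu g\neq g\bu$. Moreover,
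\begin{gather*}
R_2(\bu\bu b)=R_2(\bu b\bu)=\bu c,\qquad L_2(\bu b\bu)=L_2(b\bu\bu)=c\bu,\\
R_2(b\bu\bu)=L_2(\bu\bu b)=b^2,\qquad R_3(\bu c)=\bu g,\qquad L_3(c\bu)=g\bu.
\end{gather*}
\end{lem}
\begin{proof}
Since $c\leq bU^2$, we have $c=R_2(b\bu)$. Lemma \ref{loc}(a) for $s_3$ gives $c=L_2(\bu b)$. By Lemma \ref{loc}(b) we may put $\bar c=R_2(\bu b)=L_2(b\bu)$. Applying \eqref{hook} to $\bu b$ and $b\bu$ gives
\begin{equation}\label{cross}
R_3c=L_3\bar c,\qquad R_3\bar c=L_3c.
\end{equation}
So $\bu\bar c=c\bu$ would give $U\bar c=cU$, and $\bu c=\bar c\bu$ would give $Uc=\bar cU$. Lemma \ref{sep}(b) excludes both. Hence Lemma \ref{loc}(d) for $\bu b$ and $b\bu$ yields
\[R_2(\bu\bu b)=\bu\bar c,\quad R_2(\bu b\bu)=\bu c,\quad L_2(\bu b\bu)=c\bu,\quad L_2(b\bu\bu)=\bar c\bu.\]
For $v,v'\in\fB$ of shape $321$ we have $\bu v=Uv\neq v'U=v'\bu$. Thus Lemma \ref{loc}(d) also gives
\begin{equation}\label{gg}
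R_3(\bu x)=U\cdot R_3x,\qquad L_3(x\bu)=L_3x\cdot U\qquad(x=c,\bar c).
\end{equation}

Since $\mP_5$ has rank $5$, two of $s_5,\bu\bu b,\bu b\bu,b\bu\bu,c,\bar c$ coincide. By \eqref{rows}, either $c=\bar c$ or $\bu b\bu\in\{\bu\bu b,b\bu\bu\}$. If $\bu b\bu=\bu\bu b$, then $\bu c=\bu\bar c$. Then \eqref{gg} gives $R_3c=R_3\bar c$, and \eqref{cross} gives $L_3c=L_3\bar c$, so $Uc=U\bar c$. Likewise $\bu b\bu=b\bu\bu$ gives $cU=\bar cU$. As $\mP$ has no zero divisors, $c=\bar c$ in every case.

It remains to identify $m:=R_2(b\bu\bu)$, which equals $L_2(\bu\bu b)$ by Lemma \ref{loc}(a) for $s_4$. We have
\[bU^3=b\bu\bu\bu+m+c\bu+g,\qquad U^3b=\bu\bu\bu b+m+\bu c+g.\]
The element $b^2$ of shape $42$ occurs in both sums, and $\bu c\neq c\bu$. So $b^2=m$.
\end{proof}

We keep the notation $m=b^2$. Using Lemma \ref{loc}(a) for $s_5$, put $t=R_2(b\bu\bu\bu)=L_2(\bu\bu\bu b)$.

\begin{lem}\label{seven}
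The element $m$ equals $\bu c$ or $c\bu$.
\end{lem}
\begin{proof}
Apply \eqref{hook} to $\bu\bu b$, $\bu b\bu$ and $b\bu\bu$. This shows that the four elements $R_jm$, $L_jm$, $R_j(c\bu)$, $L_j(\bu c)$ coincide. Call their common value $d$ for $j=2$, and $f$ for $j=3$. Then
\begin{equation}\label{four}
\begin{aligned}
Um&=\bu m+d+f,&\qquad U(\bu c)&=\bu\bu c+d+f,\\
mU&=m\bu+d+f,&\qquad (c\bu)U&=c\bu\bu+d+f.
\end{aligned}
\end{equation}
By Lemma \ref{sep}(b), the sets $\{\bu m,\bu\bu c\}$ and $\{m\bu,c\bu\bu\}$ are disjoint. So Lemma \ref{loc}(d) applies to $\bu\bu b$, $\bu b\bu$, $b\bu\bu$ and gives
\begin{equation}\label{hooks}
\begin{array}{c|cccc}
x&b\bu\bu\bu&\bu b\bu\bu&\bu\bu b\bu&\bu\bu\bu b\\ \hline
R_2x&t&\bu m&\bu\bu c&\bu\bu c\\
L_2x&c\bu\bu&c\bu\bu&m\bu&t
\end{array}
\end{equation}
Next, $bUb$ lies below both of
\begin{align*}
bU^4&=b\bu\bu\bu\bu+t+m\bu+c\bu\bu+2d+2f+g\bu,\\
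U^4b&=\bu\bu\bu\bu b+t+\bu m+\bu\bu c+2d+2f+\bu g.
\end{align*}
By \eqref{table}, it follows that
\begin{equation}\label{bUb}
bUb=t+d+f.
\end{equation}
This monomial is in neither $U\mP$ nor $\mP U$. So \eqref{four} shows that $t$ differs from $\bu m$, $\bu\bu c$, $m\bu$ and $c\bu\bu$.

Consequently only the two middle columns of \eqref{hooks} could agree. If they did, \eqref{four} would give $\bu c=m=c\bu$, which is false. Hence the four elements of shape $51$ in \eqref{hooks} are distinct. Since $\mP_6$ has rank $8$ and $\fB$ also contains $s_6$ and $g$, two of $m,\bu c,c\bu$ coincide.
\end{proof}

The map $\Pi^n_I\mapsto\Pi^n_{n+1-I}$ is an anti-automorphism of $\mP$. It fixes every $D_k$, so it preserves $\pi$. It therefore carries $\fB$ to a basis with the same properties, with left and right exchanged. So we may assume from now on that
\[b^2=c\bu.\]
Then $f=L_3(c\bu)=g\bu$, and Lemma \ref{loc}(b) for $c$ gives $R_2(\bu c)=L_2(c\bu)=d$. Altogether,
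\begin{equation}\label{act}
\begin{gathered}
R_2(\bu c)=R_2(c\bu)=L_2(\bu c)=L_2(c\bu)=d,\\
R_3(c\bu)=L_3(\bu c)=L_3(c\bu)=g\bu,\qquad R_3(\bu c)=\bu g.
\end{gathered}
\end{equation}
From \eqref{table} and \eqref{bUb} we get $\Pi^7_{246}=d+g\bu$. Subtracting this from $cU^2=\Pi^7_{24}+\Pi^7_{246}$ and from $U^2c=\Pi^7_{46}+\Pi^7_{246}$, we obtain
\begin{equation}\label{peaks}
\Pi^7_{24}=c\bu\bu+g\bu,\qquad \Pi^7_{46}=\bu\bu c+\bu g.
\end{equation}

\subsection{Degrees eight and nine}
Applying \eqref{hook} to the four columns of \eqref{hooks} gives
\begin{equation}\label{pq}
R_j(c\bu\bu)=R_jt=L_jt=L_j(\bu c\bu)=L_j(\bu\bu c)\qquad(j=2,3).
\end{equation}
Call this element $p$ for $j=2$, and $q$ for $j=3$. Their shapes are $53$ and $521$. Put $y=R_3d$ and $z=R_2(g\bu)$, both of shape $431$.

\begin{lem}\label{eight}
We have
\begin{gather*}
R_2(\bu g)=L_2(\bu g)=L_2(g\bu)=y,\qquad L_3d=z,\\
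p=L_2(c\bu\bu)=d\bu,\qquad R_2(\bu\bu c)=\bu d,\qquad L_3(c\bu\bu)=g\bu\bu.
\end{gather*}
In addition, one of the following holds:

\textup{(A)} $q=g\bu\bu$ and $R_3(\bu\bu c)=\bu\bu g$;

\textup{(B)} $g\bu\bu=\bu\bu g$ and $R_3(\bu\bu c)=q$.
\end{lem}
\begin{proof}
By \eqref{act}, Lemma \ref{loc}(c) with $\{i,j\}=\{2,3\}$ for $\bu c$ and $c\bu$ reads
\[y+z=L_2(\bu g)+L_3d=L_2(g\bu)+L_3d.\]
Together with Lemma \ref{loc}(b) for $g$, this shows that $R_2(\bu g)=L_2(\bu g)=L_2(g\bu)=:\bar y$. Put $\delta=\bar y-z=y-L_3d$. Then
\begin{equation}\label{comm}
\begin{aligned}
U^2g-gU^2&=\bu\bu g-g\bu\bu+\delta,\\
UgU-gU^2&=\bu g\bu-g\bu\bu+\delta,\\
Ud-dU&=\bu d-d\bu-\delta.
\end{aligned}
\end{equation}
By \eqref{prod}, \eqref{table} and \eqref{peaks},
\begin{align*}
cb&\leq\Pi^7_{24}U=c\bu\bu\bu+p+q+g\bu\bu+z,\\
bc&\leq U\Pi^7_{46}=\bu\bu\bu c+p+q+\bu\bu g+\bar y.
\end{align*}
Also $bc\leq b^2U^2$, whose terms of shape $521$ are $q$ and $g\bu\bu$. Comparing with \eqref{table}, we conclude:
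\begin{equation}\label{key}
\text{if }q=g\bu\bu,\text{ then }bc-cb=\delta.
\end{equation}

Lemma \ref{loc}(c) with $\{i,j\}=\{1,3\}$ for $\bu c$ gives $R_3(\bu\bu c)+g\bu\bu=\bu\bu g+q$. There are two cases.

If $g\bu\bu\neq\bu\bu g$, then (A) holds. By \eqref{key}, $\delta=bc-cb$ lies outside the ideal generated by $U$. Hence $\delta\neq0$, and \eqref{comm} forces $\bu g\bu\neq g\bu\bu$ and $\bu d\neq d\bu$.

If $g\bu\bu=\bu\bu g$, then (B) holds, and $\delta=U^2g-gU^2$ is the commutator of $U$ with $Ug+gU$. Neither $Ug+gU$ nor $d+Ug+gU$ is a scalar multiple of $U^7$, as one sees by applying $\pi$. By Lemma \ref{sep}(a) and \eqref{comm}, this gives $\delta\neq0$ and $\bu d\neq d\bu$. Also $\bu g\bu-g\bu\bu=UgU-U^2g\neq0$.

In both cases $\bar y\neq z$, so $\bar y=y$ and $L_3d=z$. Since $\bu d\neq d\bu$ and $\bu g\bu\neq g\bu\bu$, the remaining formulas follow from Lemma \ref{loc}(d), applied with $j=2$ to $\bu c$ and with $j=2,3$ to $c\bu$.
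\end{proof}

Let $\mJ=U\mP+\mP U$, and put $h=R_3y$ and $e=R_2p$. Call the elements $\bu y,\bu z,y\bu,z\bu$ \emph{outer}.

\begin{lem}\label{nine}
(1) We have $R_3z=h$, and every outer element is congruent to $-h$ modulo $\mJ$.

(2) The elements $R_3p$ and $R_2q$ are outer, and $R_2(g\bu\bu)=R_2q$.

(3) We have $R_2(c\bu\bu\bu)=p\bu$ and $R_3(c\bu\bu\bu)=q\bu$.
\end{lem}
\begin{proof}
(1) Lemma \ref{loc}(b) with $j=2$ for $\bu g$ and $g\bu$ gives $R_3y=L_3y=L_3z$. Lemma \ref{loc}(a) with $j=3$ for $d$ gives $R_3z=L_3y$. Thus $Uw=\bu w+h$ and $wU=w\bu+h$ for $w=y,z$.

(2) By (1) and Lemma \ref{sep}(b), the sets $\{\bu y,\bu z\}$ and $\{y\bu,z\bu\}$ are disjoint. Lemma \ref{loc}(d) for $\bu g$, $g\bu$ and $d$ now gives
\[R_2(\bu\bu g)=\bu y,\qquad L_2(g\bu\bu)=y\bu,\qquad L_3p=L_3(d\bu)=z\bu.\]
Apply Lemma \ref{loc}(c) with $\{i,j\}=\{2,3\}$ to $c\bu\bu$, $t$ and $\bu\bu c$. By \eqref{pq} and Lemma \ref{eight}, the result is
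\begin{equation}\label{chain}
R_3p+R_2(g\bu\bu)=L_2q+z\bu=R_3p+R_2q=L_2R_3(\bu\bu c)+L_3(\bu d).
\end{equation}
In particular $R_2(g\bu\bu)=R_2q$. In case (A) we have $L_2q=y\bu$, so every term of \eqref{chain} is $y\bu$ or $z\bu$. In case (B) we have $R_2q=R_2(\bu\bu g)=\bu y$. Then \eqref{chain} gives $R_3p=z\bu$ and $L_2q=\bu y$, and finally $L_3(\bu d)=z\bu$. This proves (2).

(3) Since $y\bu-z\bu=(y-z)U$, the last paragraph shows that in both cases the differences
\[\delta_2=L_3(\bu d)-R_3p,\qquad \delta_3=L_2R_3(\bu\bu c)-R_2q\]
lie in $\mP U$. By Lemma \ref{loc}(a) for $\bu\bu c$ we have $L_2(\bu d)=e$. So $\bu R_2(\bu\bu c)=p\bu$ would give $U(\bu d)=pU+\delta_2$. Similarly $\bu R_3(\bu\bu c)=q\bu$ would give $U\cdot R_3(\bu\bu c)=qU+\delta_3$. Both contradict Lemma \ref{sep}(b). Hence Lemma \ref{loc}(d) for $\bu\bu c$ gives
\[L_2(\bu\bu c\bu)=p\bu,\qquad L_3(\bu\bu c\bu)=q\bu.\]

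By \eqref{pq}, each of $U(\bu\bu c)$, $U(\bu c\bu)$ and $(c\bu\bu)U$ equals its term of shape $62$ plus $p+q$. Lemma \ref{sep}(b) therefore shows that $c\bu\bu\bu$ differs from $\bu\bu\bu c$ and from $\bu\bu c\bu$. Now Lemma \ref{loc}(d), applied to the two middle columns of \eqref{hooks}, gives
\[R_2(\bu\bu b\bu\bu)=\bu\bu c\bu,\qquad L_2(\bu\bu b\bu\bu)=c\bu\bu\bu.\]
By \eqref{hook}, $R_j(c\bu\bu\bu)=L_j(\bu\bu c\bu)$ for $j=2,3$. This proves (3).
\end{proof}

\begin{theorem}\label{main}
The dual of a peak positive refinement of Schur's Q-functions never has both the left and the right Pieri property. In particular, no $\bZ$-basis of $\mB$ refines Schur's Q-functions, is peak positive, and has a positive coproduct.
\end{theorem}
\begin{proof}
Suppose otherwise, and use the notation above. We have $cU^2=c\bu\bu+d+2g\bu$, and hence
\[cU^3=c\bu\bu\bu+2p+q+2g\bu\bu+y+2z.\]
Multiply once more by $U$ and use Lemma \ref{nine}. Every term of $cU^4$ of shape $63$, $54$ or $432$ equals $p\bu$, $e$ or $h$, respectively. Every term of shape $621$ equals $q\bu$ or $g\bu\bu\bu$, and every term of shape $531$ is outer. Since $cUb\leq cU^4$, the last line of \eqref{table} shows that
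\[cUb=p\bu+e+v+o_1+o_2+o_3+h,\]
where $v\in\{q\bu,g\bu\bu\bu\}$ and the $o_i$ are outer.

Now reduce modulo $\mJ$. From $pU=p\bu+e+R_3p$ we get $p\bu+e\equiv h$. From $qU=q\bu+R_2q$ and $(g\bu\bu)U=g\bu\bu\bu+R_2q$ we get $v\equiv h$. Therefore
\[cUb\equiv h+h-3h+h=0\pmod{\mJ}.\]
But $\mJ$ is spanned by the monomials in the free generators that begin or end with $U$, and $cUb$ is not one of them.
\end{proof}

\begin{rem}
The proof uses the basis only in degrees at most nine. It relies on integrality, which makes $R_jx$ and $L_jx$ single basis elements, and on peak positivity. We do not know whether the theorem remains true for bases over $\bQ$, or without peak positivity.
\end{rem}

\section{A positive basis containing Schur's Q-functions}

We now allow some elements of the dual basis to lie in the kernel of $\pi$. This requires a description of $\mB$ as a ring. Li \cite{Li} obtained a structure theorem for this ring by $\la$-ring methods, and deduced that it is free over $\Om$. We need freedom in the choice of generators, so we prove a suitable form directly, using Lyndon words and Borel's theorem on Hopf algebras.

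\begin{lem}\label{sq}
If $f\in\mB$ is homogeneous of positive degree, then $f^2\in2\mB$.
\end{lem}
\begin{proof}
By induction on the degree, $\De(f^2)=(\De f)^2\equiv f^2\otimes1+1\otimes f^2$ modulo $2$. So $f^2$ pairs evenly with every $D_\alpha$ having at least two factors. In even degree these are all the $D_\alpha$.
\end{proof}

Put $f^{[k]}=f^k/2^{v(k!)}$, where $v$ is the $2$-adic valuation. Each $f^{[2^j]}$ is obtained by iterating $f\mapsto f^2/2$, and $f^{[k]}$ is the product of these over the binary digits of $k$. Hence $f^{[k]}\in\mB$. Moreover,
\begin{equation}\label{div}
f^{[k]}f^{[l]}=2^{v\left(\binom{k+l}{k}\right)}f^{[k+l]}.
\end{equation}
Let $E_n\subset\mB_n$ be spanned by the products of two elements of positive degree and the elements $f^2/2$ with $f\in\mB_{n/2}$.

\begin{prop}\label{str}
The group $\mB_n/E_n$ is free, and for odd $n$ the class of $q_n$ is part of a basis. For each $n\geq1$ lift a basis to $\mB_n$, including $q_n$ when $n$ is odd, and let $Y$ be the set of all the other lifts. Then the elements
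\begin{equation}\label{basis}
Q_\la\prod_{y\in Y}y^{[k_y]}
\end{equation}
form a $\bZ$-basis of $\mB$.
\end{prop}
\begin{proof}
Let $N_\alpha$ be the basis dual to $D_\alpha$. The element $\De D_k-D_k\otimes1-1\otimes D_k$ involves only terms with at least two generators. So $N_\alpha N_\beta$ is the shuffle of $\alpha$ and $\beta$, plus terms indexed by shorter compositions.

If $\alpha$ has Lyndon factorization $l_1^{k_1}\cdots l_r^{k_r}$, the shuffle product of its factors equals $k_1!\cdots k_r!\,\alpha$ plus lexicographically smaller words \cite[Theorem 6.1]{Reu}. Hence the products $\prod_iN_{l_i}^{[k_i]}$ are triangular in the basis $N_\alpha$, with odd diagonal entries. Let $g_n$ be the number of Lyndon compositions of $n$ with odd parts. It follows that $\mB\otimes\bQ$ is a polynomial ring with $g_n$ generators in degree $n$, so $\mB_n/E_n$ has rank $g_n$. It also follows that $(\mB_n/E_n)\otimes\bF_2$ is spanned by $g_n$ elements.

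Let $\ell$ be an odd prime. For a peak set $J$ choose $D$ with $D\triangle(D+1)$ equal to $J$ or $J\cup\{1\}$. By \eqref{K}, the coefficient of $F_D$ in $K_I$ is $2^{|I|+1}$ if $I\subseteq J$, and $0$ otherwise. Thus $\mB\otimes\bF_\ell$ embeds in a power series ring over $\bF_\ell$ and has no nonzero nilpotents. By Borel's theorem \cite[Theorem 7.11]{MM}, a connected graded commutative Hopf algebra of finite type over $\bF_\ell$ is a tensor product of polynomial and truncated polynomial algebras. So $\mB\otimes\bF_\ell$ is polynomial, and its Hilbert series shows that it has $g_n$ generators in degree $n$. Hence $\mB_n/E_n$ has no torsion at any prime.

The element $\Psi_n=\sum_{k=0}^{n-1}(-1)^kR_{1^k,n-k}$ of NSym, written in the ribbon basis, is primitive \cite{GKL}. By \eqref{K} it pairs evenly with $\mB$. For odd $n$ its pairing with $q_n=2\sum_DF_D$ is $2$. Half of this pairing is then an integral functional on $\mB_n/E_n$ with value $1$ at $q_n$, so $q_n$ is part of a basis.

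Consider the monomials $\prod_ff^{[k_f]}$ in all the chosen lifts. By \eqref{div} their span is a subring. Its part of positive degree is closed under $f\mapsto f^2/2$, since $\binom{2k}{k}$ is even for $k\geq1$. By induction on $n$ the span contains $E_n$, and hence $\mB_n$. By counting, the monomials form a basis.

Finally, the relations $\sum_i(-1)^iq_iq_{2n-i}=0$ show that $q_n^2\in2\Om$. So the monomials in $q_1,q_3,\dots$ alone lie in $\Om$. They span a direct summand of $\mB$ with the same rank as $\Om$ in every degree, and therefore they span $\Om$. We may thus replace them by the $Q_\la$.
\end{proof}

\begin{theorem}\label{hopf}
The ring $\mB$ has a homogeneous peak positive $\bZ$-basis that contains every $Q_\la$ and has nonnegative structure constants for both product and coproduct. The dual basis of $\mP$ contains exactly one lift of each $P_\la$, and its other elements lie in the kernel of $\pi$.
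\end{theorem}
\begin{proof}
For any choice of $Y$, the basis \eqref{basis} has a positive product, by \eqref{div} and the positivity of products of Q-functions. Each basis element is a positive rational multiple of a product of some $Q_\la$ and elements of $Y$. So it suffices to choose each $y\in Y$ peak positive and with a positive coproduct. We do this by induction on the degree $n$, which is at least $4$ because $\mB$ and $\Om$ agree in lower degrees.

Suppose the choices in degrees below $n$ have been made. Put
\[w_n=\sum_{u,v}uv\in E_n,\]
summed over the ordered pairs of basis elements of positive degree with total degree $n$. The expansion of $\De(uv)=\De(u)\De(v)$ in each bidegree $(i,n-i)$ with $0<i<n$ is nonnegative, and it contains $u\otimes v$ in the appropriate bidegree. So every coefficient of $\De w_n$ in these bidegrees is at least $1$.

Each $uv$ is peak positive. Every peak function of degree $n$ occurs in $q_1^n$, since its coefficient counts the permutations with a given peak set. As $q_1^{n-1}$ is a nonnegative combination of the $Q_\la$, every peak function occurs in some summand $q_1Q_\la$ of $w_n$. So every peak coefficient of $w_n$ is at least $1$.

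Now replace each $y\in Y$ of degree $n$ by $y+Nw_n$. Its class modulo $E_n$ is unchanged. For large $N$ it is peak positive and has a positive coproduct. The statement about the dual basis follows because $\pi$ is adjoint to the inclusion $\Om\subset\mB$.
\end{proof}

\begin{rem}
The dual basis in Theorem \ref{hopf} has Pieri rules on both sides, and its multiplication projects to the shifted Littlewood--Richardson rule. By Theorem \ref{main}, such a basis dual to a peak positive one cannot consist entirely of lifts of P-functions. The construction is recursive and involves choices, and it does not give a tableau rule for the structure constants.
\end{rem}

\end{document}
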